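# Sharp Asymptotics for Quasi-Score Matching and Linear-Time Likelihood Estimation in the Spatial Autoregressive Model with Random Weights Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial autoregressive (SAR) model is often fitted to networks that are too large for quasi-maximum likelihood estimation (QMLE). Liang and Zou (2023) proposed quasi-score matching, which is fast but less efficient, and proved its asymptotic normality under a random weights matrix. Their condition on this matrix, however, excludes heavy-tailed degrees and even sparse Bernoulli networks. This paper extends their theorem and finds its limits. When the column sums of a row-normalized weights matrix have a bounded moment of order $\gamma>1$, we obtain the exact worst-case rate of quasi-score matching. Consistency is guaranteed exactly for $\gamma>1$, root-$n$ consistency for $\gamma\ge3$, and asymptotic normality for $\gamma>3$. We then remove the efficiency loss. For a network with $n$ nodes and $m$ edges, an estimator computed in $O(m+Rn)$ operations comes within $O_P(1/R)$ of the maximal log-likelihood. This requires only a weak information condition and places no restriction on the column sums. For nonnegative spatial dependence or undirected networks, the bound holds in expectation for every data set.

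*Keywords:* Computational scalability, dominant units, random weights matrix, score matching, spatial autoregressive model.

## 1 Introduction

The SAR model of Cliff and Ord (1973) is a standard description of cross-sectional dependence among regions or members of a network. For a response $y\in\mathbb R^n$, an $n\times p$ covariate matrix $X=(x_1,\dots,x_n)^\top$ and a weights matrix $W=(w_{ij})$, it states that
$$y=\lambda_0Wy+X\beta_0+\varepsilon, \tag{1.1}$$
where the errors have mean zero and variance $\sigma_0^2$. The parameter is $\theta_0=(\lambda_0,\beta_0^\top,\sigma_0^2)^\top$.

The benchmark estimator is the QMLE (Lee, 2004), which involves an $n\times n$ determinant. Instrumental variable and least squares estimators avoid the determinant but generally lose efficiency (Kelejian and Prucha, 1998; Huang et al., 2019). The efficient estimators of Lee (2007) and Gupta (2023) involve an $n\times n$ inverse. Other work approximates the determinant by trace expansions (Martin, 1993), by simulation (Barry and Pace, 1999), or in linear time on lattices (Smirnov and Anselin, 2009).

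Liang and Zou (2023), henceforth LZ, adapted score matching (Hyvärinen, 2005) to model (1.1). Their Theorem 3 gives asymptotic normality when $W$ and $X$ are random. It assumes that $\sum_j(\mathrm E|w_{ij}|^q)^{1/q}$ is bounded for some $q>8$, with similar conditions on the columns and on an inverse matrix. Section 4 shows that this fails in both network designs of their main simulation study.

Weaker conditions on $W$ are available for other statistics. Pesaran and Yang (2021) and Lee et al. (2023) allow dominant units in moment and likelihood estimation. Jiang et al. (2025) prove general limit theorems that cover several random graphs, and Li and Lunde (2026) treat sample means on sparse graphons. To our knowledge, no earlier work determines the networks on which quasi-score matching is valid.

This paper makes two contributions. First, we prove a limit theorem that contains Theorem 3 of LZ (Theorem 2). For row-normalized networks, we turn it into sharp conditions on the column sums, with rates over the whole range of moments (Theorem 3 and Corollary 1).

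Second, we show that speed need not cost efficiency (Theorems 4 and 5). The estimator combines the trace expansion with return frequencies of random walks, a device used for spectral estimation by Cohen-Steiner et al. (2018). Our contribution is its statistical guarantee. The closest result is due to Stein et al. (2013), who bound the efficiency loss of a simulated Gaussian-process score in terms of a condition number. Our bounds involve no condition number, and the algorithm solves no $n\times n$ linear system.

Section 2 defines the estimators, and Section 3 states the theory. Section 4 gives examples that establish sharpness, and Section 5 concludes. All proofs are in the Appendix.

## 2 Quasi-Score Matching and Closed-Walk Estimation

Let $\theta=(\lambda,\beta^\top,\sigma^2)^\top$ range over $\Lambda\times\mathbb R^p\times(0,\infty)$, where $\Lambda$ is compact and has $\lambda_0$ in its interior. The dimension $p$ is fixed, and $X$ has full column rank. Put
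$$S(\lambda)=I-\lambda W,\qquad G(\lambda)=WS(\lambda)^{-1},\qquad M=I-X(X^\top X)^{-1}X^\top,$$
and write $S_0=S(\lambda_0)$, assumed invertible, and $G_0=G(\lambda_0)$. A subscript $\mathcal F$ denotes conditioning on $\mathcal F=\sigma(X,W)$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the induced matrix norms.

The QMLE $\tilde\theta$ maximizes the Gaussian log-likelihood $\ell_n(\theta)$. Its first component $\tilde\lambda$ maximizes
$$\ell_n^c(\lambda)=\log|\det S(\lambda)|-\frac n2\log Q(\lambda),\qquad Q(\lambda)=\|MS(\lambda)y\|^2.$$
The other components are obtained by evaluating
$$\tilde\beta(\lambda)=(X^\top X)^{-1}X^\top S(\lambda)y,\qquad \tilde\sigma^2(\lambda)=Q(\lambda)/n \tag{2.1}$$
at $\tilde\lambda$. The quasi-score matching estimator $\hat\theta$ of LZ minimizes
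$$D_n(\theta)=-\frac{\|S(\lambda)\|_F^2}{\sigma^2}+\frac{\|S(\lambda)^\top\{S(\lambda)y-X\beta\}\|^2}{2\sigma^4}.$$

As in other exponential families (Hyvärinen, 2007), this criterion is quadratic in the natural parameter. Define
$$\alpha(\theta)=\sigma^{-2}(1,\lambda,\lambda^2,\beta^\top,\lambda\beta^\top)^\top,\qquad Z=\big(y,\,-(W+W^\top)y,\,W^\top Wy,\,-X,\,W^\top X\big).$$
Then $Z\alpha(\theta)=\sigma^{-2}S(\lambda)^\top\{S(\lambda)y-X\beta\}$. With $t=\alpha(\theta)-\alpha(\theta_0)$, expanding the square gives, under Condition (C1) below,
$$D_n(\theta)-D_n(\theta_0)=t^\top\xi+\tfrac12\|Zt\|^2,\qquad \sigma_0^2\,\xi=(S_0Z)^\top\varepsilon-\mathrm E_{\mathcal F}\{(S_0Z)^\top\varepsilon\}. \tag{2.2}$$
We denote the set of all such $t$ by $\mathcal T$.

We call $W$ *row-normalized* if it has nonnegative entries, zero diagonal and row sums at most one. Let $m$ be its number of nonzero entries, and let $\Lambda\subset[-\rho,\rho]$ be an interval, with $0<\rho<1$. Then
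$$\log\det S(\lambda)=-\sum_{k\ge2}\frac{\tau_k\lambda^k}{k},\qquad \tau_k=\operatorname{tr}(W^k).$$
Consider a walk that starts at a uniformly chosen node, moves from $i$ to $j$ with probability $w_{ij}$, and is killed with the remaining probability. It is at its starting node after $k$ steps with probability $\tau_k/n$. For a tuning number $R\ge1$, the *closed-walk estimator* $\check\theta$ is computed in three steps.

1. For each $k\ge2$, simulate $N_k=\lfloor Rn\rho^{k/2}\rfloor$ independent walks of length $k$. Let $\hat\tau_k$ be $n$ times the fraction that end where they began, with $\hat\tau_k=0$ if $N_k=0$.
2. Find $\check\lambda\in\Lambda$ that maximizes $-\sum_k\hat\tau_k\lambda^k/k-(n/2)\log Q(\lambda)$ to within $1/R$.
3. Evaluate (2.1) at $\check\lambda$.

If $Q$ vanishes on $\Lambda$, we take $\check\lambda=\tilde\lambda$ to be one of its zeros and regard their log-likelihood difference as zero.

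The total cost is $O(m+Rn)$, counting elementary real operations and uniform random draws at unit cost. The quadratic polynomial $Q$ and the alias tables for the rows of $W$ (Vose, 1991) cost $O(m+n)$. The walks then cost $O(\sum_kkN_k)=O(Rn)$.

The polynomial in Step 2 has degree $O(\log(Rn))$, and its second derivative is at most $n/(1-\rho)^2$ in absolute value. Linear interpolation with mesh $(1-\rho)(Rn)^{-1/2}$ therefore changes it by at most $1/(8R)$. On each cell of this grid the first-order condition is a quadratic equation, so Step 2 also costs $O(Rn)$.

## 3 Theoretical Results

By (2.2), the behavior of $\hat\theta$ depends on linear-quadratic forms in $\varepsilon$. Section 3.1 gives a law of large numbers (LLN) and a central limit theorem (CLT) for these forms. Section 3.2 applies them to $\hat\theta$, and Section 3.3 studies $\check\theta$.

### 3.1 LLN and CLT without Bounded Row and Column Sums

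We impose the following condition on the errors.

**(C1)** Given $\mathcal F$, the $\varepsilon_i$ are independent, with mean zero, variance $\sigma_0^2$ and finite fourth moments.

For $\mathcal F$-measurable $A\in\mathbb R^{n\times n}$ and $b\in\mathbb R^n$, put $\iota_i=b_i^2+\sum_j(A_{ij}^2+A_{ji}^2)$. We call $u=A\varepsilon+b$ *regular* if the next two conditions hold.

**(C2)** $\|A\|_F^2+\|b\|^2=O_P(n)$ and $\|A\|_2^2+\max_ib_i^2=o_P(n)$.

**(C3)** $\sum_i\mathrm E_{\mathcal F}\{(A_{ii}^2\varepsilon_i^4+\iota_i\varepsilon_i^2)1(|\varepsilon_i|>K_n)\}=o_P(n)$ whenever $K_n\to\infty$.

Fixed linear combinations of regular vectors are regular.

**Theorem 1.** *Assume (C1), and let $u_1,\dots,u_k$ be regular.*

*(i) (LLN) $u_i^\top u_j=\mathrm E_{\mathcal F}(u_i^\top u_j)+o_P(n)$ for all $i,j\le k$.*

*(ii) (CLT) Let $s_n=(\varepsilon^\top u_1,\dots,\varepsilon^\top u_k)^\top$ and $\Sigma_n=n^{-1}\mathrm{Cov}_{\mathcal F}(s_n)$. Then $\Sigma_n=O_P(1)$. If also $\Sigma_n^{-1}=O_P(1)$, then $(n\Sigma_n)^{-1/2}(s_n-\mathrm E_{\mathcal F}s_n)\xrightarrow{d}N(0,I_k)$.*

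Theorem 1 is a conditional version of classical results on quadratic forms (Rotar', 1979; de Jong, 1987). It suits random networks because its conditions concern the realized matrices.

### 3.2 Sharp Asymptotic Results for Quasi-Score Matching Estimator

Define
$$U_{\mathrm S,n}=\frac1n\mathrm E_{\mathcal F}\frac{\partial^2D_n(\theta_0)}{\partial\theta\,\partial\theta^\top},\qquad \Sigma_{\mathrm S,n}=\frac1n\mathrm{Cov}_{\mathcal F}\frac{\partial D_n(\theta_0)}{\partial\theta}.$$

**Theorem 2.** *Assume (C1), and suppose that*

*(a) the columns of $Z$ and $S_0Z$ are regular;*

*(b) $\sup_{t\in\mathcal T\setminus\{0\}}n\|t\|^2/\mathrm E_{\mathcal F}\|Zt\|^2=O_P(1)$;*

*(c) $\Sigma_{\mathrm S,n}^{-1}=O_P(1)$.*

*Then*
$$\sqrt n\,\Sigma_{\mathrm S,n}^{-1/2}U_{\mathrm S,n}(\hat\theta-\theta_0)\xrightarrow{d}N(0,I_{p+2}). \tag{3.1}$$
*Assumptions 1–5 of LZ imply all these conditions.*

Thus Theorem 3 of LZ is a special case. We next give primitive conditions for row-normalized networks. Let $\varpi$ be a finite nonrandom function with $\varpi(K)\to0$ as $K\to\infty$.

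**Assumption 1.** Condition (C1) holds, and $\mathrm E_{\mathcal F}\{\varepsilon_i^41(|\varepsilon_i|>K)\}\le\varpi(K)$. The eigenvalues of the conditional covariance matrix of $(\varepsilon_i,\varepsilon_i^2)$ are bounded below by a positive constant.

This covers i.i.d. errors that are independent of $\mathcal F$, have four moments and take more than two values.

**Assumption 2.** $W$ is row-normalized, and $\Lambda$ is an interval in $[-\rho,\rho]$ for some $\rho<1$.

**Assumption 3.** $\mathrm E\{\|x_i\|^21(\|x_i\|>K)\mid W\}\le\varpi(K)$ and $(X^\top X/n)^{-1}=O_P(1)$.

These two assumptions allow arbitrary dependence among the edges. They also allow dependence among the regressors and between $X$ and $W$.

**Assumption 4.** $n/(\|W\|_F^2+\|MG_0X\beta_0\|^2)=O_P(1)$.

Assumption 4 holds, for example, if a positive fraction of the rows have sum one and a bounded number of nonzero entries. Unlike Assumption 5 of LZ, it allows $\beta_0=0$.

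The relevant features of the network are
$$c=W^\top\mathbf 1,\qquad d=Wc.$$
The column sum $c_j$ measures the popularity of node $j$, and $d_i$ measures the popularity of the neighbors of node $i$. We call a nonnegative array $(v_i)_{i\le n}$ *uniformly integrable* (u.i.) if $\sum_iv_i1(v_i>K_n)=o_P(n)$ whenever $K_n\to\infty$.

**Theorem 3.** *Let Assumptions 1–4 hold, and let $(c_j)$ be u.i.*

*(i) The estimator $\hat\theta$ is consistent, and*
$$\|\hat\theta-\theta_0\|=O_P\left(\frac1{\sqrt n}+\min\left\{\frac{\|d\|}{n},\frac{\|W\|_2}{\sqrt n}\right\}\right).$$

*(ii) Suppose that $\|c\|^2=O_P(n)$, $\lambda_0\ne0$, and $X$ contains an intercept. Then $\hat\theta$ is root-$n$ consistent if and only if $\|d\|^2=O_P(n)$.*

*(iii) If $(c_j^2)$ and $(d_j^2)$ are u.i., then (3.1) holds. In particular, it holds if $(c_j^3)$ is u.i.*

Jensen's inequality gives $\|d\|^2\le\sum_jc_j^3$. If all nonzero weights are at least $w_*>0$, as in surveys that cap the number of nominations, then also $\|d\|^2\ge w_*\sum_jc_j^3$. For such networks, the criterion in (ii) is exactly a bounded third moment of the column sums.

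**Corollary 1.** *Let Assumptions 1–4 hold, and let $n^{-1}\sum_jc_j^\gamma=O_P(1)$. Then $\hat\theta$ behaves as in the following table, and none of the rates can be improved.*

| Moment $\gamma$ | Order of $\hat\theta-\theta_0$ | Root-$n$ normality |
|---|---|---|
| $\gamma=1$ | may be inconsistent | may fail |
| $1<\gamma\le2$ | $n^{-(\gamma-1)/(2\gamma)}$ | may fail |
| $2<\gamma<3$ | $n^{-(2\gamma-3)/(2\gamma)}$ | may fail |
| $\gamma=3$ | $n^{-1/2}$ | may fail |
| $\gamma>3$ | $n^{-1/2}$ | holds |

The examples that prove sharpness are in Section 4.

### 3.3 Attaining the Efficiency of the QMLE

We measure the accuracy of the closed-walk estimator by
$$\Delta_n=\ell_n^c(\tilde\lambda)-\ell_n^c(\check\lambda)\ge0.$$
This is a difference of total log-likelihoods. In a regular problem, a displacement of one standard error corresponds to $\Delta_n\approx1/2$. Let $\mathrm E_*$ denote expectation over the simulated walks alone.

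**Theorem 4.** *Let Assumption 2 hold. Suppose that $\Lambda\subset[0,\rho]$, or that all eigenvalues of $W$ are real. Then, for every $n$, $X$ and $y$,*
$$\mathrm E_*\Delta_n\le C_\rho/R, \tag{3.2}$$
*where $C_\rho$ depends only on $\rho$.*

The eigenvalues are real whenever $W$ is the row normalization of an undirected network. Theorem 4 does not assume that $y$ follows model (1.1). Under the model, the bound extends to directed networks and both signs of $\lambda$. Let $J_n=\|MWy\|^2$, and define $U_{\mathrm M,n}$ and $\Sigma_{\mathrm M,n}$ as in Section 3.2, with $-\ell_n$ in place of $D_n$.

**Theorem 5.** *Let (C1) and Assumption 2 hold, with $\mathrm E_{\mathcal F}\varepsilon_i^4$ bounded by a constant. Let $R=R_n\ge1$ be nonrandom.*

*(i) If $J_n/\log n\to\infty$ in probability, then $\tilde\lambda$ and $\check\lambda$ are consistent, (3.2) holds with probability tending to one, and $J_n(\check\lambda-\tilde\lambda)^2=O_P(1/R)$.*

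*(ii) If $R/\log n\to\infty$, then $\Delta_n=o_P(1)$, with no further condition on $W$ or $X$.*

*(iii) If Assumptions 1–4 hold, $(c_j)$ is u.i., and $R\to\infty$ however slowly, then $\sqrt n(\check\theta-\tilde\theta)=o_P(1)$ and*
$$\sqrt n\,\Sigma_{\mathrm M,n}^{-1/2}U_{\mathrm M,n}(\check\theta-\theta_0)\xrightarrow{d}N(0,I_{p+2}).$$

Part (iii) applies for every $\gamma>1$ in Corollary 1, including the range where quasi-score matching loses the root-$n$ rate. The efficiency improved estimator in Theorem 4 of LZ retains $\hat\lambda$ and inherits that loss. In contrast, $\check\theta$ matches the QMLE in every component.

## 4 Examples

We first consider the Bernoulli and stochastic block designs in Section 4 of LZ, leaving the row of a node without neighbors equal to zero. In both, a row has exactly one nonzero entry with probability bounded away from zero. By exchangeability, $\mathrm P(w_{ij}=1)\ge\kappa/n$ for $i\ne j$ and some $\kappa>0$. Hence
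$$\sum_j(\mathrm E|w_{ij}|^q)^{1/q}\ge(n-1)(\kappa/n)^{1/q}\to\infty$$
for every $q>1$, and Assumption 2 of LZ fails.

Our conditions do hold in these designs. Given the block labels, the edges are independent with probabilities at most $10/n$. Since $c_j$ is at most the in-degree of $j$, its fourth moment is bounded. A positive fraction of the rows have exactly one nonzero entry, with probability tending to one, which gives Assumption 4. Their errors and regressors satisfy Assumptions 1 and 3. Theorems 3(iii) and 5(iii) therefore apply.

We next construct networks with two hubs. Let $n$ be even. Nodes 1 and 2 have zero rows, and each has $s\le n/4$ followers who put weight one on it. The other nodes form pairs whose members put weight one on each other.

Take i.i.d. $N(0,1)$ errors, $p=1$, $\beta_0=0$, $\lambda_0\ne0$ and $\Lambda=[-\rho,\rho]$. The regressor equals $1$ on the paired nodes, $x_*\in[0,1]$ on the followers of node 1, and $0$ elsewhere. Assumptions 1–4 hold, and $n^{-1}\sum_jc_j^\gamma\le1+2s^\gamma/n$.

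**Proposition 1.** *(i) Let $2<\gamma\le3$, $s=\lceil n^{1/\gamma}\rceil$ and $x_*=0$. Then $n^{1-3/(2\gamma)}(\hat\lambda-\lambda_0)$ converges in distribution. The limit is a nondegenerate Laplace variable if $\gamma<3$. If $\gamma=3$, it is the sum of such a variable and an independent normal variable, and so is not normal.*

*(ii) Let $1<\gamma\le2$, $s=\lceil n^{1/\gamma}\rceil$ and $x_*=\sqrt n/s$. Then $\|\hat\theta-\theta_0\|$ has exact order $n^{-(\gamma-1)/(2\gamma)}$ in probability.*

*(iii) Let $s=\lfloor n/4\rfloor$ and $x_*=0$. Then $\liminf_n\mathrm P(|\hat\lambda|<|\lambda_0|/2)>0$.*

By Theorem 5, the closed-walk estimator with $R\to\infty$ is root-$n$ asymptotically normal in (i) and (ii). It is also consistent in (iii), where the pairs make $J_n$ at least of order $n$.

## 5 Conclusion

Quasi-score matching is valid on many more random networks than earlier theory covered, and its accuracy is governed by the first three moments of the column sums. The closed-walk estimator removes both its efficiency loss and its sensitivity to hubs.

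One computational question remains open. Strictly linear time gives any fixed accuracy in log-likelihood, and it gives asymptotic equivalence to the QMLE when $m/n\to\infty$. For bounded average degree, our equivalence result needs an additional factor that diverges arbitrarily slowly. We have not determined whether this factor can be removed.

## Appendix: Proofs

### A.1 Conventions

The positive constants $C$ and $\kappa$ may change between occurrences.

For any $\epsilon>0$, an $O_P$, $o_P$ or uniform integrability statement about $\mathcal F$-measurable quantities holds in its deterministic form on events of probability at least $1-\epsilon$. For uniform integrability, intersect the events $\{\sum_iv_i1(v_i>K_j)\le n/j\}$, choosing $K_j$ so that the $j$th fails with probability at most $\epsilon2^{-j}$. Condition (C3) is handled in the same way, and countably many statements can be handled together. We may therefore argue along a deterministic sequence of designs satisfying these statements. We call this *fixing the design*, and then omit the subscript $\mathcal F$.

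For $u=A\varepsilon+b$, conditional independence gives
$$\mathrm{Var}_{\mathcal F}(\varepsilon^\top u)=\sigma_0^4\sum_{i<j}(A_{ij}+A_{ji})^2+\sum_i\mathrm{Var}_{\mathcal F}(A_{ii}\varepsilon_i^2+b_i\varepsilon_i).$$
If the conditional fourth moments are bounded, the same calculation yields, also for unequal variances,
$$\mathrm{Var}_{\mathcal F}(\varepsilon^\top u)\le C(\|A\|_F^2+\|b\|^2),\qquad \mathrm{Var}_{\mathcal F}\|u\|^2\le C\|A\|_2^2(\|A\|_F^2+\|b\|^2). \tag{A.1}$$
Under Assumption 1, it also yields
$$\mathrm{Var}_{\mathcal F}(\varepsilon^\top u)\ge\kappa(\|A+A^\top\|_F^2+\|b\|^2). \tag{A.2}$$
We frequently use $\|A\|_2^2\le\|A\|_1\|A\|_\infty$.

### A.2 Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Fix the design. By polarization and the Cramér–Wold device, it suffices to treat one regular vector $u=A\varepsilon+b$.

Let $\varepsilon_i'$ be the centered version of $\varepsilon_i1(|\varepsilon_i|\le K)$. Put $u'=A\varepsilon'+b$ and $e_{ik}=\mathrm E\{\varepsilon_i^k1(|\varepsilon_i|>K)\}$. Then $\mathrm{Var}(\varepsilon_i-\varepsilon_i')\le e_{i2}$ and $\mathrm{Var}(\varepsilon_i^2-\varepsilon_i'^2)\le C(e_{i2}+e_{i4})$. The variables $\varepsilon_i\varepsilon_j-\varepsilon_i'\varepsilon_j'$, $i<j$, are uncorrelated, with variances at most $C(e_{i2}+e_{j2})$. Hence
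$$\mathrm E\|u-u'\|^2+\mathrm{Var}(\varepsilon^\top u-\varepsilon'^\top u')\le C\sum_i(A_{ii}^2e_{i4}+\iota_ie_{i2}).$$
By (C3), this is an arbitrarily small multiple of $n$ for large $K$. We may thus assume bounded errors, possibly with unequal variances. Now (A.1) and (C2) give (i) and $\Sigma_n=O(1)$.

The centered form $Y=\varepsilon^\top u-\mathrm E\varepsilon^\top u$ is affine in each pair $(\varepsilon_i,\varepsilon_i^2-\mathrm E\varepsilon_i^2)$. Replace these pairs one at a time by independent Gaussian pairs with the same covariances. At each step, the terms involving pair $i$ have third absolute moment at most $C\iota_i^{3/2}$. For $f$ with three bounded derivatives, Taylor's formula bounds the total change in $\mathrm Ef(Y/\sqrt n)$ by $Cn^{-3/2}\sum_i\iota_i^{3/2}$. This tends to zero, because $\sum_i\iota_i=O(n)$ and $\max_i\iota_i=o(n)$.

After the replacement, $Y$ can be written as $\sum_j\{a_j(\zeta_j^2-1)+a_j'\zeta_j\}$ with independent standard normal $\zeta_j$. Here $\max_j|a_j|\le C\|A\|_2=o(\sqrt n)$. The cumulant of order $k\ge3$ is $O(n\max_j|a_j|^{k-2})=o(n^{k/2})$. Thus $Y/\sqrt n$ has a normal limit along every subsequence on which its variance converges, which proves (ii). ∎

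**Proof of Theorem 2.** Fix the design. Theorem 1 and (b) give $\|Zt\|^2\ge\kappa n\|t\|^2$ on the closure of $\mathcal T$, with probability tending to one. Then (2.2) has a minimizer $\hat t$ on this closure, and every minimizer satisfies
$$\kappa n\|\hat t\|^2\le\|Z\hat t\|^2\le2|\hat t^\top\xi|. \tag{A.3}$$
Since $\xi=O_P(\sqrt n)$, we have $\hat t=O_P(n^{-1/2})$. Near zero, the closure coincides with $\mathcal T$, and $\theta$ is a smooth function of $t$. Hence $\hat\theta$ exists and has the same rate.

Let $\dot\alpha$ be the Jacobian of $\alpha$, and put $\dot\alpha_0=\dot\alpha(\theta_0)$. The first-order condition is
$$\dot\alpha(\hat\theta)^\top(\xi+Z^\top Z\hat t)=0. \tag{A.4}$$
Since $nU_{\mathrm S,n}=\dot\alpha_0^\top\mathrm E(Z^\top Z)\dot\alpha_0$, the LLN and (A.3) give
$$nU_{\mathrm S,n}(\hat\theta-\theta_0)=-\dot\alpha_0^\top\xi+o_P(\|\xi\|). \tag{A.5}$$
The CLT now gives (3.1).

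It remains to verify the conditions under the assumptions of LZ. Their Assumptions 1–3 give (C1) and exponents $q_1,q_2,q_3$ with
$$4/q_1+2/q_2<1,\qquad 2/q_1+2/q_3<1,\qquad q_3<q_2.$$
The errors are bounded in $L^{q_1}$, and the regressors in $L^q$ with $1/q=1/q_3-1/q_2$. The matrices of entrywise $L^{\delta_0q_2}$ norms of $W$ and $L^{\delta_1q_2}$ norms of $S_0^{-1}$ have bounded row and column sums, where $4/\delta_0+2/\delta_1\le1$.

Each column $A\varepsilon+b$ of $Z$ or $S_0Z$ involves products with at most three factors $W$ or $W^\top$ and one factor $S_0^{-1}$. By the Hölder and Minkowski inequalities, each absolute row or column sum of $A$ is bounded in $L^{q_2}$, and each $b_i$ in $L^{q_3}$. Thus $\|A\|_2=O_P(n^{1/q_2})$ and $\max_i|b_i|=O_P(n^{1/q_3})$, and (C2) holds. Hölder's inequality and the strict inequalities above give (C3).

Their Assumption 4 gives positive definite limits for $\Sigma_{\mathrm S,n}$ and $U_{\mathrm S,n}$, and hence (c). Their Assumption 5 gives a nonsingular limit for
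$$n^{-1}(X,G_0X\beta_0)^\top S(\lambda)S(\lambda)^\top(X,G_0X\beta_0),\qquad\lambda\ne\lambda_0.$$
This matrix is quadratic in $\lambda$, so the convergence is uniform.

Fix the design and suppose that (b) fails. Along a subsequence, $n^{-1}\mathrm EZ^\top Z\to\Gamma$ and $t_n/\|t_n\|\to t$, where $t_n\in\mathcal T$ and $t^\top\Gamma t=0$. If $t_n\to0$, then $t$ lies in the range of $\dot\alpha_0$. Otherwise
$$t=(a,a\lambda,a\lambda^2,\phi^\top,\lambda\phi^\top)^\top-k\alpha(\theta_0)$$
for some $a,k\ge0$, $\lambda\in\Lambda$ and $\phi\in\mathbb R^p$, and
$$\mathrm EZt=S(\lambda)^\top\{X(a\beta_0-\phi)+a(\lambda_0-\lambda)G_0X\beta_0\}.$$
Their Assumption 5 forces $\lambda=\lambda_0$ or $(a,\phi)=0$. In both cases $t$ again lies in the range of $\dot\alpha_0$. This contradicts the positive definiteness of $\dot\alpha_0^\top\Gamma\dot\alpha_0=\lim U_{\mathrm S,n}$. ∎

### A.3 Technical Lemmas

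From now on, Assumption 2 holds. The eigenvalues $\mu_i$ of $W$ lie in the closed unit disc. Put $g_i(\lambda)=\mu_i/(1-\lambda\mu_i)$ and $\mathcal E(\lambda)=\sum_i|g_i(\lambda)|^2$. Schur's inequality and $\operatorname{tr}W=0$ give
$$\mathcal E(\lambda)\le\|G(\lambda)\|_F^2\le\frac{n}{(1-\rho)^2},\qquad|\operatorname{tr}G(\lambda)|\le C\mathcal E(\lambda),\qquad\tau_k\le4\mathcal E(\lambda)\quad(k\ge2). \tag{A.6}$$

**Lemma 1.** *There is $\kappa_\rho\in(0,1)$, depending only on $\rho$, such that for all $\lambda,\lambda'\in[-\rho,\rho]$ and $\delta=\lambda'-\lambda$,*
$$\left\{\frac{\det S(\lambda)}{\det S(\lambda')}\right\}^{2/n}\le1+\frac{2\delta}n\operatorname{tr}G(\lambda')+(1-\kappa_\rho)\frac{\delta^2}n\mathcal E(\lambda').$$

*Proof.* Let $\nu$ be the empirical distribution of the $\mu_i$, and put $s=\int|\mu|^2d\nu$. Then $\int\mu\,d\nu=0$, and $\int\mu^kd\nu\ge0$ for all $k\ge1$. Define $g(\mu)=\mu/(1-\lambda'\mu)$ and $\psi=2\operatorname{Re}g+\delta|g|^2$.

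The left side is the geometric mean of the numbers $1+\delta\psi(\mu_i)=|1-\lambda\mu_i|^2/|1-\lambda'\mu_i|^2$. Their arithmetic mean is the right side with $\kappa_\rho=0$. These numbers lie in a fixed compact subset of $(0,\infty)$, on which the logarithm is strongly concave. So the two means differ by at least $\kappa\delta^2\mathrm{Var}_\nu\psi$, and it suffices to show that $\mathrm{Var}_\nu\psi\ge\kappa s$.

Suppose instead that $\mathrm{Var}_{\nu_j}\psi_j=o(s_j)$ along a sequence with $s_j>0$. Since $\psi_j=2\operatorname{Re}\mu+O(|\mu|^2)$, the means $a_j=\int\psi_jd\nu_j$ are $O(s_j)$. Define probability measures $\pi_j=|\mu|^2\nu_j/s_j$. Pass to a subsequence on which $\lambda_j,\lambda_j',a_j,s_j,\nu_j$ and $\pi_j$ converge, and denote the limits without subscripts. Both $\nu$ and $\pi$ are supported on $E=\{|\mu|\le1:\psi(\mu)=a\}$.

The equation $\psi(\mu)=a$ reads
$$2(1+a\lambda')\operatorname{Re}\mu=a+(\lambda+\lambda'+a\lambda'^2)|\mu|^2.$$
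It describes a circle with real center, a vertical line, or a real point. On $[-1,1]$ we have $\psi'=2(1+\delta g)g'>0$, so $E$ has at most one real point. Hence $E$ is a proper arc, a segment or a point. It has exactly one real point $x_0$, and $|\mu|>|x_0|$ elsewhere on $E$.

We claim that $\pi$ is the point mass at $x_0$. Let $\pi'=\mu^3|\mu|^{-2}\pi$, where the factor is zero at the origin. Its moments are nonnegative, since $\int\mu^kd\pi'=\lim_js_j^{-1}\int\mu^{k+3}d\nu_j$. The Cauchy transform $f(\zeta)=\int(\zeta-\mu)^{-1}d\pi'$ is analytic off $E$, and for $|\zeta|>1$ it equals $\sum_k\zeta^{-k-1}\int\mu^kd\pi'$.

Pringsheim's theorem says that a power series with nonnegative coefficients is singular at the positive point of its circle of convergence (Flajolet and Sedgewick, 2009, Theorem IV.6). Since $f$ is analytic along $(|x_0|,\infty)$, the series converges for $|\zeta|>|x_0|$. The set $\{|\zeta|>|x_0|\}\setminus E$ is connected, and $E$ has zero area. So $f$ agrees almost everywhere on $\{|\zeta|>|x_0|\}$ with an analytic function. The distributional derivative $\bar\partial f$ is a nonzero multiple of $\pi'$, so $\pi'$ vanishes on that set. This proves the claim.

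If $s>0$, then $\pi=|\mu|^2\nu/s$. Hence $x_0\ne0$, and $\nu$ is supported on $\{0,x_0\}$ with positive mass at $x_0$. This contradicts $\int\mu\,d\nu=0$.

If $s=0$, then $0\in E$, so $x_0=0$ and $\int|\mu|^4d\nu_j=o(s_j)$. From $2\operatorname{Re}\mu=\psi_j-a_j+O(|\mu|^2+s_j)$ we obtain $\int(\operatorname{Re}\mu)^2d\nu_j=o(s_j)$. But $2\int(\operatorname{Re}\mu)^2d\nu_j=s_j+\int\mu^2d\nu_j\ge s_j$, again a contradiction. ∎

Let $\bar G=(1-\rho)\sum_{k\ge0}\rho^kW^k$, $\bar c=\bar G^\top\mathbf 1$ and $\bar x=(\|x_i\|)_{i\le n}$. The row sums of $\bar G$ are at most one. Entrywise, $C\bar G$ dominates $I$, $W$, $|S(\lambda)^{-1}|$ and $|G(\lambda)|$.

We call a nonnegative $W$-measurable matrix $L$ an *envelope* of $A\varepsilon+b$ if $|A|\le CL\bar G$ and $|b|\le CL\bar G\bar x$ entrywise. The columns of $Z$ have envelope $I+W^\top$, with row sums $1+c_i$ and column sums at most $2$. The columns of $S_0Z$ have the symmetric envelope $(I+W)(I+W^\top)$, with row sums at most $2+c_i+d_i$.

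**Lemma 2.** *Let Assumptions 1–3 hold, and let $(c_j)$ be u.i.*

*(a) The array $v_i=1+\bar c_i+(\bar G\bar x)_i^2$ is u.i.*

*(b) If $A\varepsilon+b$ has envelope $L$, then $\|A\|_F^2+\|b\|^2=O_P(\|L\mathbf 1\|^2)$. If the squared row sums and the column sums of $L$ are u.i., then $A\varepsilon+b$ is regular.*

*Proof.* Fix the sequence of matrices $W$. If $f\in[0,1]^n$ and $\mathbf 1^\top f=o(n)$, then $Wf\in[0,1]^n$ and $\mathbf 1^\top Wf=c^\top f=o(n)$. By induction and geometric summation, $\bar c^\top f=o(n)$. Since $\sum_i\bar c_i\le n$, we may take $f_i=1(\bar c_i>K_n)$. So $(\bar c_i)$ is u.i., and in particular $\max_i\bar c_i=o(n)$.

Write $\bar x\le K\mathbf 1+x'$, where $x_i'=\bar x_i1(\bar x_i>K)$. For any nonnegative $W$-measurable $T$, the Cauchy–Schwarz inequality gives
$$\mathrm E(\|Tx'\|^2\mid W)\le\varpi(K)\|T\mathbf 1\|^2. \tag{A.7}$$
Taking $T=\bar G$ proves (a). Taking $T=L\bar G$, and bounding each row norm of $A$ by its absolute row sum, proves the first claim in (b).

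For the second claim, let $r=L\mathbf 1$. The columns of $\bar G$ lie in $[0,1]^n$ and have sums $o(n)$ uniformly. As the column sums of $L$ are u.i., it follows that $\|L\bar G\|_1=o(n)$. Separating the rows with $r_i>K$ gives
$$\|A\|_2^2\le CK\|L\bar G\|_1+C\sum_ir_i^21(r_i>K).$$
Hence $\|A\|_2^2=o(n)$. Also $\max_i|b_i|\le CK\max_ir_i+C\|L\bar Gx'\|$, so (A.7) gives $\max_i|b_i|=o_P(\sqrt n)$. This proves (C2), and Assumption 1 gives (C3). ∎

For the next lemma, put $a=\sigma^{-2}$, $a_0=\sigma_0^{-2}$, $\delta=\lambda_0-\lambda$ and $B=S(\lambda)S_0^{-1}=I+\delta G_0$. Since $B^{-1}=I-\delta G(\lambda)$, substituting (1.1) gives $Zt=S(\lambda)^\top u_\theta$, where
$$u_\theta=F\varepsilon+a\{X(\beta_0-\beta)+\delta G_0X\beta_0\},$$
$$F=aB-a_0(B^{-1})^\top=(a-a_0)I+\delta\{aG_0+a_0G(\lambda)^\top\}.$$
Put $\varrho=|a-a_0|+|\delta|(a+a_0)+a\|\beta-\beta_0\|$, so that $\|t\|\le C\varrho$. Let $P_K$ be the diagonal matrix with entries $1(c_j\le K)$.

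**Lemma 3.** *Let Assumptions 1–4 hold, let $(c_j)$ be u.i., and fix the design. There are $K$ and $\kappa$ such that, for all large $n$ and all $\theta$,*
$$\mathrm E\|u_\theta\|^2\ge\kappa n\varrho^2,\qquad\mathrm E\|P_KZt\|^2\ge\kappa n\|t\|^2.$$

*Proof.* Let $f=(I-P_K)\mathbf 1$. We have $W=G_0-\lambda_0WP_KG_0-\lambda_0W(I-P_K)G_0$, together with $\|WP_K\|_2^2\le K$ and $\|Wf\|^2\le c^\top f$. Hence
$$\|W\|_F\le(1+\sqrt K)\|G_0\|_F+C(c^\top f)^{1/2}.$$
Since $c^\top f/n$ is small for large $K$, Assumption 4 gives $\|G_0\|_F^2+\|MG_0X\beta_0\|^2\ge\kappa n$.

Let $D=(\det B)^{1/n}$, which lies in $[1/C,C]$. Lemma 1 and (A.6) give $\|B\|_F^2\ge nD^2+\kappa_\rho\delta^2\|G_0\|_F^2$. The inequality of arithmetic and geometric means gives $\|B^{-1}\|_F^2\ge n/D^2$. Therefore
$$\|F\|_F^2=a^2\|B\|_F^2+a_0^2\|B^{-1}\|_F^2-2naa_0\ge n(aD-a_0/D)^2+\kappa_\rho a^2\delta^2\|G_0\|_F^2.$$
Also $\|\mathrm Eu_\theta\|\ge a|\delta|\|MG_0X\beta_0\|$. It follows that
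$$\mathrm E\|u_\theta\|^2\ge\kappa n\{(aD-a_0/D)^2+a^2\delta^2\}\ge\kappa n\delta^2(a+a_0)^2.$$
The triangle inequality and Assumption 3 give
$$\sqrt n\,(|a-a_0|+a\|\beta-\beta_0\|)\le C\{\|F\|_F+\|\mathrm Eu_\theta\|+\sqrt n\,|\delta|(a+a_0)\}.$$
The last two displays prove the first assertion.

Let $q_i$ be the $L^2$ norm of the $i$th entry of $u_\theta$. Then $q_i^2\le C\varrho^2v_i$, with $(v_i)$ u.i. by Lemma 2. For a large constant $K'$, the indices with $v_i\le K'$ thus carry at least half of $\sum_iq_i^2$. On these indices $q_i\le C\varrho$, so $\sum_iq_i\ge\kappa n\varrho$.

Since the row sums of $W$ are at most one, Minkowski's inequality gives
$$\sum_j\|(Zt)_j\|_{L^2}\ge(1-\rho)\sum_iq_i\ge\kappa n\varrho.$$
The indices with $c_j>K$ contribute at most $q^\top(f+Wf)\le C\varrho(n\,c^\top f)^{1/2}$. For large $K$ this is less than half of the lower bound. The Cauchy–Schwarz inequality on the other indices proves the second assertion. ∎

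### A.4 Proofs of Theorem 3 and Corollary 1

**Proof of Theorem 3(i).** Fix the design. By Lemma 2, the columns of $P_KZ$ are regular. Lemma 3 and the LLN give $\|Zt\|^2\ge\|P_KZt\|^2\ge\kappa n\|t\|^2$ on the closure of $\mathcal T$, with probability tending to one. So (A.3) holds.

Put $r_n=(n+\|d\|^2)^{1/2}$. Since $\|c\|^2=\mathbf 1^\top d\le r_n^2$, Lemma 2 and (A.1) give $\xi=O_P(r_n)$. Hence $\hat t=O_P(r_n/n)$.

Next put $\omega_n=1+\|W\|_2$. Then $\|S_0\|_2\le\omega_n$, and $\omega_n=o(\sqrt n)$ because $\|W\|_2^2\le\max_jc_j$. We will prove that, uniformly in $t$,
$$|t^\top\xi|\le O_P(\omega_n)(\|Zt\|+\sqrt n\|t\|). \tag{A.8}$$
With (A.3), this gives $\hat t=O_P(\omega_n/\sqrt n)=o_P(1)$ and completes the proof of (i).

Using $S_0^{-1}=I+\lambda_0G_0$, write
$$Zt=z_t+N_t\varepsilon,\qquad z_t=l(t)W^\top G_0\varepsilon+\mathrm EZt.$$
Here $l$ is a fixed linear function, and $N_t$ is a combination of $S_0^{-1}$, $G_0$ and $W^\top$ with coefficients linear in $t$. These three matrices have Frobenius norm $O(\sqrt n)$. Hence $\|N_t\varepsilon\|\le O_P(\sqrt n)\|t\|$, and by (A.1) this term contributes $O_P(\omega_n\sqrt n)\|t\|$ to $t^\top\xi$.

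Let $\Pi_0$ be the orthogonal projection onto the columns of $\mathrm EZ$, and put $A_0=(I-\Pi_0)W^\top G_0$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $A_0$. Form $\Pi_k$ by adding to $\Pi_0$ the first $k$ left singular directions, omitting any with zero singular value. Put $A_k=(I-\Pi_k)W^\top G_0$.

Fix an integer $r$. We claim that, with probability at least $1-C/r$,
$$\|A_k\varepsilon\|^2\ge\sigma_0^2\|A_k\|_F^2/(2r)\quad\text{for some }k<r. \tag{A.9}$$
If $\|A_k\|_F^2\ge rs_{k+1}^2$ for some $k<r$, this follows from (A.1) and Chebyshev's inequality. Otherwise, project $\varepsilon$ onto the first $r$ right singular vectors. By (A.1), the projection has squared norm at least $r\sigma_0^2/2$ with probability at least $1-C/r$. On this event, one of its $r$ coordinates has square at least $\sigma_0^2/2$. So $\|A_k\varepsilon\|^2\ge\sigma_0^2s_{k+1}^2/2$ for some $k<r$, which gives (A.9).

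We have $(I-\Pi_k)z_t=l(t)A_k\varepsilon$ and $G_0S_0=W$. Therefore
$$\begin{aligned}\varepsilon^\top S_0z_t-\mathrm E(\varepsilon^\top S_0z_t)={}&(\Pi_kS_0^\top\varepsilon)^\top z_t+l(t)\{\varepsilon^\top S_0A_k\varepsilon-\sigma_0^2\operatorname{tr}(S_0A_k)\}\\&-l(t)\sigma_0^2\operatorname{tr}(\Pi_kW^\top W).\end{aligned}$$
The rank of $\Pi_k$ is at most $2p+3+r$. Simultaneously for all $k<r$, the three terms are bounded by $O_P(\omega_n)\|z_t\|$, $O_P(\omega_n)|l(t)|\|A_k\|_F$ and $O(\omega_n^2)\|t\|$, respectively. For the index in (A.9), $\sigma_0|l(t)|\|A_k\|_F\le\sqrt{2r}\,\|z_t\|$. Since $r$ is arbitrary, (A.8) follows. ∎

**Proof of Theorem 3(ii).** Sufficiency follows from (i). If $\|d\|^2/n$ is not $O_P(1)$, it diverges along a subsequence on events whose probabilities are bounded away from zero. Fix the design within these events.

Lemma 2 gives $Z^\top Z=O_P(n)$. By (A.4) and consistency,
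$$\|\dot\alpha_0^\top\xi\|\le O_P(n)\|\hat\theta-\theta_0\|+o_P(\|d\|).$$
The intercept coordinate of $\dot\alpha_0^\top\xi$ is $-\sigma_0^{-4}b^\top\varepsilon$, where
$$b=S_0S_0^\top\mathbf 1=\mathbf 1-\lambda_0W\mathbf 1-\lambda_0c+\lambda_0^2d.$$
Here $\|b\|\sim\lambda_0^2\|d\|$ and $\max_i|b_i|\le C(1+\max_jc_j)=O(\sqrt n)=o(\|d\|)$. By the Lindeberg CLT, $b^\top\varepsilon/\|d\|$ has a nondegenerate normal limit. Thus $\|d\|/n=O_P(\|\hat\theta-\theta_0\|)$, and root-$n$ consistency fails. ∎

**Proof of Theorem 3(iii).** Lemmas 2 and 3 give conditions (a) and (b) of Theorem 2. For (c), let $\dot u=\dot F\varepsilon+\dot b$ be the derivative of $u_\theta$ at $\theta_0$ in a unit direction $v$. The matrix $\dot F$ is a combination of $I$ and $G_0+G_0^\top$, so it is symmetric. Also $\|\dot F\|_F+\|\dot b\|\le C\sqrt n$ and $Z\dot\alpha_0v=S_0^\top\dot u$.

Put $A=S_0S_0^\top\dot F$ and $b=S_0S_0^\top\dot b$. Lemma 3 gives
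$$\kappa n\le\mathrm E\|S_0^\top\dot u\|^2=\sigma_0^2\operatorname{tr}(\dot FA)+\dot b^\top b\le C\sqrt n\,(\|A+A^\top\|_F+\|b\|).$$
The variable $\sigma_0^2v^\top\dot\alpha_0^\top\xi$ is the centered version of $\varepsilon^\top(A\varepsilon+b)$. Hence (A.2) gives $v^\top\Sigma_{\mathrm S,n}v\ge\kappa$, which is (c).

Finally, $d_i\le K+d_i'$ with $d_i'=\sum_jw_{ij}c_j1(c_j>K)$. Jensen's inequality gives $\|d'\|^2\le\sum_jc_j^31(c_j>K)$. So $(d_j^2)$ is u.i. whenever $(c_j^3)$ is. ∎

**Proof of Corollary 1.** The array $(c_j^k)$ is u.i. for $0<k<\gamma$. Also $\|W\|_2^2\le\max_jc_j=O_P(n^{1/\gamma})$. For $\gamma\le3$ we have $\|d\|^2\le\sum_jc_j^3=O_P(n^{3/\gamma})$. Theorem 3 gives the positive statements, and Proposition 1 gives sharpness for $\gamma\le3$. For $\gamma>3$, the rate is exact by (3.1). ∎

### A.5 Proofs of Theorems 4 and 5

By the convention in Section 2, we may assume $Q>0$ on $\Lambda$ when bounding $\Delta_n$. With $\bar\lambda=\max(|\lambda|,|\tilde\lambda|)$, define
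$$\mathcal B(\lambda)=(\lambda-\tilde\lambda)^2\sum_{k\ge2}\frac{\tau_k}k\bar\lambda^{k-2},\qquad\chi^2=\sum_{k\ge2:\,\tau_k>0}k\rho^k\frac{(\hat\tau_k-\tau_k)^2}{\tau_k}.$$
If $N_k\ge1$, then $\mathrm E_*(\hat\tau_k-\tau_k)^2\le n\tau_k/N_k\le2\tau_k\rho^{-k/2}/R$. The final bound also holds if $N_k=0$, because then $\tau_k\le n<\rho^{-k/2}/R$. Thus $\mathrm E_*\chi^2\le C/R$.

Step 2 of the algorithm, the bound $|\lambda^k-\tilde\lambda^k|\le k|\lambda-\tilde\lambda|\bar\lambda^{k-1}$ and the Cauchy–Schwarz inequality give
$$\Delta_n\le1/R+\chi\,\mathcal B(\check\lambda)^{1/2}. \tag{A.10}$$
It therefore suffices for (3.2) to establish the growth bound
$$\ell_n^c(\tilde\lambda)-\ell_n^c(\lambda)\ge\kappa\mathcal B(\lambda)\quad\text{for all }\lambda\in\Lambda, \tag{A.11}$$
with $\kappa$ depending only on $\rho$. Indeed, (A.10) and (A.11) imply $\Delta_n\le2/R+\chi^2/\kappa$.

**Proof of Theorem 4.** For real eigenvalues, Hillier and Martellosio (2018) showed that $\ell_n^c$ has a single peak. We need a quantitative form of this property. Let $\Psi(\lambda)=\{\det S(\lambda)\}^{1/n}$, which lies in $[1-\rho,1+\rho]$. With $G=G(\lambda)$,
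$$-\Psi''=\frac\Psi n\left\{\operatorname{tr}(G^2)-\frac{(\operatorname{tr}G)^2}n\right\}.$$

Suppose first that $\Lambda\subset[0,\rho]$. Then $\operatorname{tr}(G^2)=\sum_k(k-1)\tau_k\lambda^{k-2}$ counts each weighted closed walk of length $k$ with multiplicity $k-1$. In $\sum_iG_{ii}^2$, the multiplicity is instead the number of intermediate returns to the starting node. This is at most $(k-1)/2$, because $W$ has zero diagonal. Hence $(\operatorname{tr}G)^2/n\le\sum_iG_{ii}^2\le\operatorname{tr}(G^2)/2$. Moreover,
$$\lambda^k-\tilde\lambda^k-k\tilde\lambda^{k-1}(\lambda-\tilde\lambda)=(\lambda-\tilde\lambda)^2\sum_{j=0}^{k-2}(j+1)\tilde\lambda^j\lambda^{k-2-j}\ge(\lambda-\tilde\lambda)^2\bar\lambda^{k-2}.$$
Integrating term by term gives
$$\int_{\tilde\lambda}^\lambda(\lambda-x)\{-\Psi''(x)\}\,dx\ge\kappa\mathcal B(\lambda)/n. \tag{A.12}$$

If the eigenvalues are real, then $|g_i-g_j|\ge|\mu_i-\mu_j|/4$, so
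$$\operatorname{tr}(G^2)-\frac{(\operatorname{tr}G)^2}n=\frac1{2n}\sum_{i,j}(g_i-g_j)^2\ge\frac{\tau_2}{16}.$$
Since $\tau_k\le\tau_2$, inequality (A.12) holds in this case too.

Let $v=\max_\Lambda\Psi/\sqrt Q$ and $\Phi=v\sqrt Q-\Psi$. Then $\Phi\ge0$ on $\Lambda$ and $\Phi(\tilde\lambda)=0$, so $\Phi'(\tilde\lambda)(\lambda-\tilde\lambda)\ge0$. The function $\sqrt Q$ is convex. Taylor's formula and (A.12) therefore give $\Phi\ge\kappa\mathcal B/n$. Finally,
$$\ell_n^c(\tilde\lambda)-\ell_n^c(\lambda)=n\log\{1+\Phi(\lambda)/\Psi(\lambda)\},$$
and $\mathcal B\le Cn$. This proves (A.11). ∎

**Proof of Theorem 5(i) and (ii).** Write $z=Wy$ and $\mathcal E=\mathcal E(\lambda_0)$. Take any nonrandom $L_n$ with $L_n/\log n\to\infty$, and put $K=(L_n\log n)^{1/2}$. All stochastic bounds below follow from conditional moment inequalities and are uniform in the design. Terms $o_P(J_n)$ are understood on the event $\{J_n\ge L_n\}$.

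*Step 1: $J_n$ dominates $\mathcal E$.* Let $s_i$ be the singular values of $MG_0$. Let $T$ multiply each left singular direction with $s_i^2>K$ by $\sqrt K/s_i$ and fix their orthogonal complement. Put $\Theta=\mathrm E_{\mathcal F}\|TMz\|^2$, so that $\Theta\ge\sigma_0^2\sum_i\min(s_i^2,K)$. By (A.1), $\mathrm{Var}_{\mathcal F}\|TMz\|^2\le CK\Theta$. Since $T$ is a contraction,
$$\sqrt\Theta\le\sqrt{J_n}+O_P(\sqrt K). \tag{A.13}$$

Weyl's (1949) inequality applies to any increasing $\varphi$ with $\varphi(0)=0$ and $\varphi(e^x)$ convex. It bounds the sum of $\varphi$ over the moduli of the eigenvalues by its sum over the singular values. With $x_1=1/(1-\rho)$, take $\varphi(x)=x^2$ for $x\le x_1$, and $\varphi(x)=x_1^2\{1+2\log(x/x_1)\}$ for $x>x_1$.

Then $\varphi(|g_i|)=|g_i|^2$, and $\varphi(x)\le\min(x^2,C\log n)$ for $x\le\|G_0\|_2$. Since $G_0-MG_0$ has rank at most $p$, the $(i+p)$th singular value of $G_0$ is at most $s_i$. For large $n$, it follows that
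$$\sigma_0^2\mathcal E\le\Theta+C\log n. \tag{A.14}$$
In particular, $\sigma_0^2\mathcal E\le J_n+o_P(J_n)$.

*Step 2: the cross term.* Let $\Pi$ project onto the columns of $X$ and the directions with $s_i^2>K$. Its rank $r$ is at most $p+\Theta/(\sigma_0^2K)$, so $r\log n=o_P(J_n)$. Also $I-\Pi=(I-\Pi)TM$, so $\mathrm E_{\mathcal F}\|(I-\Pi)z\|^2\le\Theta$. By (A.1),
$$\varepsilon^\top Mz=(\Pi\varepsilon)^\top Mz+\varepsilon^\top(I-\Pi)z=\sigma_0^2\operatorname{tr}\{(I-\Pi)G_0\}+O_P(\sqrt{rJ_n}+\sqrt\Theta).$$

For real $\zeta$ with $|\zeta|\le(1-\rho)/2$, expanding the logarithm at each eigenvalue gives $\log|\det(I+\zeta G_0)|\ge\zeta\operatorname{tr}G_0-\zeta^2\mathcal E$. Hadamard's inequality, applied to the rows in an orthonormal basis adapted to $\Pi$, gives
$$\log|\det(I+\zeta G_0)|\le r\log(1+\sqrt n)+\zeta\operatorname{tr}\{(I-\Pi)G_0\}+\tfrac12\zeta^2\|(I-\Pi)G_0\|_F^2.$$
Using both signs of $\zeta$, we obtain $|\zeta\operatorname{tr}(\Pi G_0)|\le r\log(1+\sqrt n)+C\zeta^2(\mathcal E+\Theta)$. Since $\zeta$ can be arbitrarily small, $\operatorname{tr}(\Pi G_0)=o_P(J_n)$. Hence
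$$\varepsilon^\top Mz=\sigma_0^2\operatorname{tr}G_0+o_P(J_n).$$

*Step 3: consistency.* With $\delta=\lambda_0-\lambda$, we have $Q(\lambda)=Q(\lambda_0)+2\delta\varepsilon^\top Mz+\delta^2J_n$. Also $Q(\lambda_0)/n\to\sigma_0^2$ in probability. Steps 1 and 2, (A.6) and Lemma 1 give, uniformly on $\Lambda$,
$$\frac{Q(\lambda)}{Q(\lambda_0)}-\left\{\frac{\det S(\lambda)}{\det S_0}\right\}^{2/n}\ge\frac{\kappa_\rho\delta^2J_n-o_P(J_n)}{n\sigma_0^2}.$$
The left side is nonpositive at $\tilde\lambda$. On $\{J_n\ge L_n\}$, it follows that $\tilde\lambda=\lambda_0+o_P(1)$ and $Q(\tilde\lambda)\le n\sigma_0^2\{1+o_P(1)\}$. Consequently $\mathcal E(\tilde\lambda)=\mathcal E\{1+o_P(1)\}$.

*Step 4: growth.* We remain on $\{J_n\ge L_n\}$ and discard an event of vanishing probability. Then $\tilde\lambda$ is interior. With $\delta=\tilde\lambda-\lambda$, its first-order condition gives
$$Q(\lambda)/Q(\tilde\lambda)=1+2\delta\operatorname{tr}G(\tilde\lambda)/n+\delta^2J_n/Q(\tilde\lambda).$$
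Applying Lemma 1 with $\lambda'=\tilde\lambda$ and using Step 1, we obtain
$$\ell_n^c(\tilde\lambda)-\ell_n^c(\lambda)\ge\frac n2\log\left(1+\frac{\kappa\delta^2J_n}{n\sigma_0^2}\right)\ge\kappa\min(\delta^2J_n/\sigma_0^2,\,n). \tag{A.15}$$
By (A.6), $\mathcal B(\lambda)\le C\delta^2\mathcal E\le C\min(\delta^2J_n/\sigma_0^2,n)$. Thus (A.11) holds.

For (i), choose $L_n$ so that $\mathrm P(J_n\ge L_n)\to1$. The assertions follow from Step 3, (A.11) and (A.15).

For (ii), choose $L_n=(R\log n)^{1/2}$. On $\{J_n\ge L_n\}$ we have $\Delta_n=O_P(1/R)$. On the complement, (A.13) and (A.14) give $\mathcal E=O_P(L_n)$. There (A.10) yields $\Delta_n\le1/R+O_P(\sqrt{L_n/R})=o_P(1)$. ∎

**Proof of Theorem 5(iii).** Fix the design. The vectors $\varepsilon$ and $z$ and the columns of $X$ have envelope $I$, so they are regular. The LLN and the first paragraph of the proof of Lemma 3 give
$$J_n=\sigma_0^2\|G_0\|_F^2+\|MG_0X\beta_0\|^2+o_P(n)\ge\kappa n+o_P(n).$$
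By (i), $\tilde\lambda$ is consistent and $\check\lambda-\tilde\lambda=o_P(n^{-1/2})$. The functions in (2.1) have derivatives that are uniformly $O_P(1)$, and they are consistent at $\lambda_0$. Hence $\tilde\theta$ is consistent and $\check\theta-\tilde\theta=o_P(n^{-1/2})$.

In the notation of the proof of Theorem 3(iii), the derivative of $-\ell_n$ at $\theta_0$ in direction $v$ is the centered version of $\varepsilon^\top(\dot F\varepsilon/2+\dot b)$. Lemma 3 and (A.2) show that the eigenvalues of $\Sigma_{\mathrm M,n}$ are bounded away from zero. The same holds for $U_{\mathrm M,n}$, which equals $\Sigma_{\mathrm M,n}$ computed under normal errors.

The score is a centered combination of $\varepsilon^\top z$, $\varepsilon^\top\varepsilon$ and $X^\top\varepsilon$, so the CLT applies to it. By the LLN, the Hessian of $-\ell_n$ at $\theta_0$ is $nU_{\mathrm M,n}+o_P(n)$. The third derivatives are uniformly $O_P(n)$ near $\theta_0$. A Taylor expansion of the first-order condition gives the normal limit for $\tilde\theta$, and hence for $\check\theta$. ∎

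### A.6 Proof of Proposition 1

For $k=1,2$, let $\sqrt s\,\zeta_k$ be the sum of the errors of the followers of node $k$. Then $\varepsilon_1,\varepsilon_2,\zeta_1,\zeta_2$ are independent standard normal variables. With $\delta=\lambda_0-\lambda$, the two hub coordinates of $S(\lambda)^\top\{S(\lambda)y-X\beta\}$ are
$$H_k=\varepsilon_k-\lambda\{\sqrt s\,\zeta_k+\delta s\varepsilon_k-\beta sx_*1(k=1)\}.$$
They satisfy
$$\varepsilon_2H_1-\varepsilon_1H_2=-\lambda\sqrt s\,(\varepsilon_2\zeta_1-\varepsilon_1\zeta_2)+\lambda\beta sx_*\varepsilon_2. \tag{A.16}$$

Write $D_n=D_n^\circ+(H_1^2+H_2^2)/(2\sigma^4)$. The gradient of $D_n^\circ$ at $\theta_0$ is a sum of centered i.i.d. contributions from the pairs, plus $O_P(s)$. Its Hessian is uniformly $O_P(n)$ near $\theta_0$.

(i) Since $s^2=o(n)$, the array $(c_j^2)$ is u.i., and the columns of $Z$ are regular. Thus (A.5) holds, with $\xi=O_P(s^{3/2})$. The matrix $U_{\mathrm S,n}$ converges to a matrix $U$ determined by the pairs, and $U$ is positive definite by Lemma 3.

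At $\theta_0$ we have $H_k=-\lambda_0\sqrt s\,\zeta_k+O_P(1)$ and $\partial_\lambda H_k=\lambda_0s\varepsilon_k+O_P(\sqrt s)$. So the gradient of $D_n$ at $\theta_0$ equals the sum over the pairs plus
$$-\lambda_0^2s^{3/2}(\varepsilon_1\zeta_1+\varepsilon_2\zeta_2)(1,0,0)^\top+O_P(s).$$
The variable $\varepsilon_1\zeta_1+\varepsilon_2\zeta_2$ has characteristic function $(1+x^2)^{-1}$, so it is Laplace. It enters the limit of $ns^{-3/2}(\hat\lambda-\lambda_0)$ with coefficient $\lambda_0^2(U^{-1})_{11}>0$. The sum over the pairs is independent of it and asymptotically normal on the scale $\sqrt n$. This scale is negligible relative to $s^{3/2}$ exactly when $\gamma<3$.

(ii) Put $e_n=\|\hat\theta-\theta_0\|$. Theorem 3 gives $e_n=O_P(\sqrt{s/n})$. At $\hat\theta$, we have
$$\partial_\beta H_1=\hat\lambda\sqrt n,\qquad\partial_\beta H_2=0,\qquad\partial_\lambda H_k=s\{\lambda_0\varepsilon_k+o_P(1)\}.$$
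Since $s\ge\sqrt n$, the gradient of $D_n^\circ$ at $\hat\theta$ is $O_P(s+ne_n)$. The first-order condition for $\beta$ gives $H_1=O_P(s/\sqrt n+\sqrt n\,e_n)$. The condition for $\lambda$ then gives the same bound for $H_2$.

Substitution in (A.16) yields $\sqrt s=O_P(s/\sqrt n+\sqrt n\,e_n)$. Since $s=o(n)$, it follows that $\sqrt{s/n}=O_P(e_n)$.

(iii) The variable $\zeta=(\varepsilon_2\zeta_1-\varepsilon_1\zeta_2)/(\varepsilon_1^2+\varepsilon_2^2)^{1/2}$ is standard normal and independent of $(\varepsilon_1,\varepsilon_2)$. By (A.16), $H_1^2+H_2^2\ge\lambda^2s\zeta^2$. Also
$$\inf_{\sigma^2}D_n(\theta)=-\frac{\|S(\lambda)\|_F^4}{2\|S(\lambda)^\top\{S(\lambda)y-X\beta\}\|^2}.$$
Since $\|S(\lambda)\|_F^2\le2n$, this is at least $-Cn/\zeta^2$ whenever $|\lambda|\ge|\lambda_0|/2$.

At $\lambda=\beta=0$ it equals $-n^2/(2\|y\|^2)$. On $\{\varepsilon_1^2+\varepsilon_2^2\le1\}$, this is at most $-\kappa n$ outside an event of vanishing probability. The event $\{\varepsilon_1^2+\varepsilon_2^2\le1,\ \zeta^2>C/\kappa\}$ has a fixed positive probability. On it, apart from the vanishing exception, $|\hat\lambda|<|\lambda_0|/2$. ∎

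## References

Barry, R. P. and Pace, R. K. (1999). Monte Carlo estimates of the log determinant of large sparse matrices. *Linear Algebra and its Applications*, 289.

Cliff, A. D. and Ord, J. K. (1973). *Spatial Autocorrelation*. Pion.

Cohen-Steiner, D., Kong, W., Sohler, C., and Valiant, G. (2018). Approximating the spectrum of a graph. *Proceedings of the 24th ACM SIGKDD Conference*.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probability Theory and Related Fields*, 75.

Flajolet, P. and Sedgewick, R. (2009). *Analytic Combinatorics*. Cambridge University Press.

Gupta, A. (2023). Efficient closed-form estimation of large spatial autoregressions. *Journal of Econometrics*, 232.

Hillier, G. and Martellosio, F. (2018). Exact and higher-order properties of the MLE in spatial autoregressive models, with applications to inference. *Journal of Econometrics*, 205.

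Huang, D., Lan, W., Zhang, H. H., and Wang, H. (2019). Least squares estimation of spatial autoregressive models for large-scale social networks. *Electronic Journal of Statistics*, 13.

Hyvärinen, A. (2005). Estimation of non-normalized statistical models by score matching. *Journal of Machine Learning Research*, 6.

Hyvärinen, A. (2007). Some extensions of score matching. *Computational Statistics & Data Analysis*, 51.

Jiang, W., Wang, Y., Wu, Z., and Xu, X. (2025). Limit theorems for network data without metric structure. arXiv:2511.17928.

Kelejian, H. H. and Prucha, I. R. (1998). A generalized spatial two-stage least squares procedure for estimating a spatial autoregressive model with autoregressive disturbances. *Journal of Real Estate Finance and Economics*, 17.

Lee, L.-F. (2004). Asymptotic distributions of quasi-maximum likelihood estimators for spatial autoregressive models. *Econometrica*, 72.

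Lee, L.-F. (2007). GMM and 2SLS estimation of mixed regressive, spatial autoregressive models. *Journal of Econometrics*, 137.

Lee, L.-F., Yang, C., and Yu, J. (2023). QML and efficient GMM estimation of spatial autoregressive models with dominant (popular) units. *Journal of Business & Economic Statistics*, 41.

Li, W. and Lunde, R. (2026). Central limit theorems and network-free inference for heterogeneous spatial autoregressions on sparse graphons. arXiv:2610.40630.

Liang, X. and Zou, T. (2023). Quasi-score matching estimation for spatial autoregressive model with random weights matrix and regressors. arXiv:2305.19721.

Martin, R. J. (1993). Approximations to the determinant term in Gaussian maximum likelihood estimation of some spatial models. *Communications in Statistics: Theory and Methods*, 22.

Pesaran, M. H. and Yang, C. F. (2021). Estimation and inference in spatial models with dominant units. *Journal of Econometrics*, 221.

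Rotar', V. I. (1979). Limit theorems for polylinear forms. *Journal of Multivariate Analysis*, 9.

Smirnov, O. A. and Anselin, L. (2009). An $O(N)$ parallel method of computing the log-Jacobian of the variable transformation for models with spatial interaction on a lattice. *Computational Statistics & Data Analysis*, 53.

Stein, M. L., Chen, J., and Anitescu, M. (2013). Stochastic approximation of score functions for Gaussian processes. *Annals of Applied Statistics*, 7.

Vose, M. D. (1991). A linear algorithm for generating random numbers with a given distribution. *IEEE Transactions on Software Engineering*, 17.

Weyl, H. (1949). Inequalities between the two kinds of eigenvalues of a linear transformation. *Proceedings of the National Academy of Sciences*, 35.
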